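\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{apptheorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\pp}{\mathbin{\square}}
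\newcommand{\tot}{{\textstyle\int}}
\newcommand{\bu}{_{\bullet}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\id}{id}

\title{The Deformation Theory of Higher Topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the first order thickenings of an arbitrary $\infty$-topos.
These are the steps from which the Goodwillie tower, the Weiss tower and every
nilpotent left exact localization are built. A thickening amounts to a sheaf of
stable categories together with a cocycle valued in its pro-objects, and this
cocycle is the complete obstruction to extending geometric morphisms. We then
solve the cocycle condition for all $n$-localic topoi. The topos of spaces turns
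out to have deformations coming from left exact functors on pointed spaces. At
chromatic height $n$, the finitary such functors are precisely the multiples of
the Bousfield--Kuhn functor. We also classify the nilpotent loci of Joyal by an
induction whose second step is given by quadratic functors.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Goodwillie's calculus \cite{G03} resolves a homotopy functor into a tower whose
layers belong to stable homotopy theory. Anel, Biedermann, Finster and Joyal
\cite{GC} studied the $n$-excisive functors as a higher topos. They traced the
stability of the layers to the behavior of $P_n$-equivalences under the pushout
product, and they proposed that the calculus should in turn be used to
investigate higher topoi. In later work \cite{AP,Tidy} they showed that left
exact localizations can be multiplied like ideals, and that the towers of
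Goodwillie and Weiss are towers of powers. Each step $\cF\to\cE$ of such a tower
resembles a square-zero extension of rings: the pushout product of any two maps
that it inverts is already invertible in $\cF$. We call a left exact localization
with this property a \emph{first order thickening} of $\cE$.

In this article we determine all first order thickenings of all topoi. The answer
has two ingredients. A \emph{module} $\cM$ over $\cE$ is a sheaf of presentable
stable categories on $\cE$ with a well-behaved left pushforward. A
\emph{cocycle} $T$ assigns to each $U\in\cE$ a pro-object $T_U$ of $\cM(U)$. It
need not preserve colimits, but its failure to do so must be an actual object of
$\cM(U)$ and must be stable under base change.

\medskip\noindent
{\bf Theorem~\ref{thm:main}.}
The first order thickenings of a topos $\cE$ are classified by the pairs
$(\cM,T)$ of a module and a cocycle. The thickening attached to $(\cM,T)$ is the
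category $\cE_T$ of triples
\[ U\in\cE,\qquad m\in\cM(U),\qquad s:T_U\to m. \]

Every nilpotent thickening is a finite tower of first order ones, so the cocycles
play the role of $k$-invariants for topoi. They come with an obstruction theory.

\medskip\noindent
{\bf Theorem~\ref{thm:obstruction}.}
The lifts of an algebraic morphism $g:\cG\to\cE$ to $\cE_T$ correspond to the maps
from $Tg$ to a left exact section of $\cM$ whose fiber preserves colimits.
\medskip

This gives a list, free of any cocycle condition, of the first order thickenings
of every $n$-localic topos (Theorem~\ref{thm:localic}). The outcome is
unexpected already for the topos $\cS$ of spaces. This topos is the analogue of a
ground field, which suggests that its thickenings should be the topoi of
parametrized objects in a stable category. There are two further parameters.

\medskip\noindent
{\bf Theorem~\ref{thm:point}.}
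The finitary first order thickenings of $\cS$ are classified by the triples
$(\cM,P,\Phi)$ of a presentable stable category $\cM$, a pro-object $P$ of $\cM$,
and a functor $\Phi:\cS_*\to\cM$ preserving finite limits and filtered colimits.
\medskip

The pro-object obstructs the existence of points of $\infty$-connected objects.
It is nonzero in unbased Goodwillie calculus and in orthogonal calculus. The
functor $\Phi$ measures the failure of constant sheaves to be hypercomplete. It
ties the infinitesimal structure of $\cS$ to chromatic homotopy theory.

\medskip\noindent
{\bf Theorem~\ref{thm:chromatic}.}
In this classification, if $\cM$ is rational then $\Phi=0$. If $\cM$ is
$T(n)$-local with $n\geq1$, then $\Phi=\Phi_n\otimes e$ for a unique object
$e\in\cM$, where $\Phi_n$ is the Bousfield--Kuhn functor.
\medskip

Lastly we turn to thickenings of higher order. Theorem~\ref{thm:loci} constructs
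all nilpotent loci, in the sense of Joyal, from the zero category. The first step
produces the stable categories, and Theorem~\ref{thm:quadratic} identifies the
cocycles of the second step with quadratic functors. No vanishing of Tate
constructions and no compact generation is assumed.

Throughout, ``category'' and ``topos'' mean $\infty$-category and
$\infty$-topos, and invertible maps are called isomorphisms. We write $[X,Y]$ for
a mapping space and $1$ for a terminal object. A functor is \emph{finitary} if it
preserves filtered colimits.

The proof of the classification starts from the generalized Blakers--Massey
theorem of \cite{GBM}. It shows that a first order thickening is a fibration whose
fibers become stable once a base point is chosen. These fibers need not have
initial objects, and they need not form a sheaf. Each of them does have an initial
pro-object, which is $T_U$. All colimits in the thickening can be computed from
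$T$, and the axioms of a topos then match the three conditions defining a cocycle.

We close by placing these results among earlier work. That parametrized spectra
form a topos was observed by Biedermann and Rezk. Hoyois \cite{Hoy} proved Joyal's
conjecture that the same holds for any presentable stable category, and the
existence of $\cE_T$ for $T=0$ is a case of his theorem. The stability of the
layers of a tower of powers is due to \cite{GC,AP}. Our modules are the stable
case of the internal presentable categories of Martini and Wolf \cite{MW}. The
model for the whole theory is the deformation theory of rings \cite{Ill}, and the
use of pro-objects modulo objects is analogous to Busby's invariant for extensions
of $C^*$-algebras \cite{Bus}. Other kinds of infinitesimal extensions of
categories are studied by Heuts \cite{Heu} and by Balderrama and Pstr\k{a}gowski
\cite{BP}. That periodic self maps can produce maps invisible to sheaf cohomology
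goes back to Kahn's compactum \cite{Kahn}. The description of $\Phi_n$ proved in
Appendix~\ref{app} uses the telescope argument of Bousfield and Kuhn
\cite{Bou,Kuhn}. It is a relative of Kuhn's uniqueness theorem and of Shi's
universal property \cite{Shi}, which concerns functors on $v_n$-periodic spaces.

Two limitations should be stated. Beyond first order our classification is
inductive, as the classification of spaces by Postnikov towers is. And we do not
determine the left exact functors from $\cS_*$ to an arbitrary stable category.

\section{Prerequisites}

This section recalls the results we need about towers of localizations and sets up
the linear objects used in the classification. We refer to \cite{HTT} for
fibrations, presentable categories and topoi.

\subsection{Thickenings}

An \emph{algebraic morphism} of topoi is a functor preserving colimits and finite
limits. The \emph{pushout product} of $f:A\to B$ and $g:C\to D$ is
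\[ f\pp g:(A\times D)\sqcup_{A\times C}(B\times C)\to B\times D. \]
A map inverted by a functor $q$ is called a \emph{$q$-equivalence}.

\begin{definition}
A \emph{thickening of order $n$} of a topos $\cE$ is an algebraic morphism
$q:\cF\to\cE$ with fully faithful right adjoint $i$, such that the pushout product
of any $n+1$ $q$-equivalences is an isomorphism. It is \emph{finitary} if $i$ is.
A \emph{splitting} is an algebraic morphism $s:\cE\to\cF$ with an isomorphism
$qs\simeq\id$.
\end{definition}

\begin{lemma}\label{lem:connected}
In a thickening, every $q$-equivalence is $\infty$-connected. Hence $q$ induces an
equivalence on $k$-truncated objects for every $k$. If $\cE=\cS$, then $q$ is the
hypercompletion of $\cF$.
\end{lemma}

\begin{proof}
A monomorphism is a base change of each of its pushout product powers. So a monic
$q$-equivalence is invertible. The image of a $q$-equivalence is a monic
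$q$-equivalence, so every $q$-equivalence is a cover. The same applies to its
iterated diagonals, which proves the first claim. Truncated objects are therefore
in the image of $i$. If $\cE=\cS$, then $q$ also inverts all $\infty$-connected
maps.
\end{proof}

\begin{theorem}[\cite{AP}]\label{thm:powers}
Let $\cF\to\cF_0$ be an accessible left exact localization of a topos, inverting
the class $\cK$. Let $\cF\to\cF_n$ be the left exact localization generated by the
$(n+1)$-fold pushout products of maps in $\cK$, and let $\cK^{n+1}$ be the class
that it inverts. Then $\cF_n$ is a topos, and $\cK^m\pp\cK^n\subset\cK^{m+n}$.
\end{theorem}

In particular $\cF_n\to\cF_{n-1}$ is a first order thickening for $n\geq 1$. If
$\cF\to\cF_0$ has order $n$, then $\cF=\cF_n$, so it is a composite of $n$ first
order thickenings.

\begin{example}
Let $\cC$ be a small category with finite colimits and a terminal object, for
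instance the category $\Fin$ of finite spaces or $\Fin_*$ of pointed ones. By
\cite[Thm.~3.3.4]{GC}, the $(n+1)$-excisive functors $\cC\to\cS$ form a first
order thickening of the $n$-excisive ones. The same holds for the polynomial
functors of orthogonal calculus \cite{Weiss,Tidy}.
\end{example}

\subsection{The Blakers--Massey theorem}

We use the generalized Blakers--Massey theorems of \cite{GBM}, recalled in
\cite[\S2.6]{GC}, for the modality whose left class consists of the isomorphisms.
They say the following. A pushout square of $f$ and $g$ is a pullback if the
pushout product $\Delta f\pp\Delta g$ of the diagonals is invertible. A pullback
square of $h$ and $k$ is a pushout if $h\pp k$ is invertible. The class inverted by
a left exact localization is closed under diagonals, so we obtain:

\begin{lemma}\label{lem:BM}
Let $\cK$ and $\cL$ be the classes inverted by two left exact localizations of a
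topos, and suppose that $\cK\pp\cL$ consists of isomorphisms. A square with
horizontal maps in $\cK$ and vertical maps in $\cL$ is a pushout if and only if it
is a pullback. \qed
\end{lemma}

\subsection{Affine categories}

\begin{definition}
A category is \emph{affine} if it has finite limits and pushouts, and a square in
it is a pushout exactly when it is a pullback. A \emph{linearization} is a left
fibration $\pi:\cA\to\cM$ over a stable category, classified by a left exact functor
$\cM\to\cS$. A morphism of linearizations is a commutative square of left exact
functors.
\end{definition}

\begin{lemma}\label{lem:affine}
\begin{enumerate}
\item[\emph{(1)}] The source of a linearization $\pi$ is affine, and $\pi$
preserves and reflects finite limits.
\item[\emph{(2)}] Taking the source is an equivalence from linearizations to affine
categories and left exact functors. The linearization of $\cA$ has as target the
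category $\cA_*$ of pointed objects, and is classified by $m\mapsto[1,\Sigma m]$.
\item[\emph{(3)}] Every left exact functor from $\cA$ to a stable category factors
through the linearization of $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The category of elements of a left exact functor has finite limits, and the
projection preserves them. A left fibration is conservative. It also creates
pushouts, since $\cA_{a/}\simeq\cM_{\pi a/}$. The claim now follows from the
stability of $\cM$.

(2). Let $\cA$ be affine. Then $\cA_*$ is pointed and affine, hence stable.
Consider the bicartesian squares
\[
\begin{tikzcd}
a\ar[r]\ar[d] & 1\ar[d]\\
1\ar[r] & m.
\end{tikzcd}
\]
Such a square is determined by $a$, and equally by $m$ with its two points. So
$\cA$ is equivalent to the category of objects with two points. Forgetting the
second point is a left fibration $S:\cA\to\cA_*$, classified by $m\mapsto[1,m]$.
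Then $\pi_\cA=\Omega S$ is a linearization. It is natural in $\cA$, because a left
exact functor between affine categories also preserves pushouts.

Now let $\pi:\cA\to\cM$ be any linearization. Naturality gives
$\pi_*\pi_\cA\simeq\pi_\cM\pi$. The functor $\pi_*:\cA_*\to\cM_*$ is an equivalence
since $\pi$ is a left fibration, and $\pi_\cM=\Omega\Sigma$ is an equivalence since
$\cM$ is stable. Thus $\pi$ is naturally isomorphic to $\pi_\cA$.

(3). The identity of a stable category is a linearization. Apply (2).
\end{proof}

\subsection{Modules and pro-objects}

For a presentable stable category $\cM$, let $\Pro(\cM)$ be the opposite of the
category of accessible left exact functors $\cM\to\cS$. We write $[P,-]$ for the
functor corresponding to $P$, and $\cM_{P/}\to\cM$ for the left fibration that it
classifies. Each $[P,-]$ is a small filtered colimit of corepresentable functors.
The category $\Pro(\cM)$ is stable, locally small and cocomplete, its colimits being
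the pointwise limits of functors. It contains $\cM$ as a full stable subcategory
closed under colimits.

\begin{definition}
A \emph{module} over a topos $\cE$ is a functor $\cM$ from $\cE\op$ to categories,
written $f\mapsto f^*$ on maps, such that:
\begin{enumerate}
\item each $\cM(U)$ is presentable and stable, and each $f^*$ has a left adjoint
$f_!$ and a right adjoint $f_*$;
\item for each pullback square in $\cE$, the Beck--Chevalley map
$g'_!f'^*\to f^*g_!$ is invertible;
\item $\cM$ carries colimits in $\cE$ to limits of categories.
\end{enumerate}
\end{definition}

For example, the modules over $\cS$ are the functors $U\mapsto\cM^U$ with $\cM$ a
presentable stable category. Composing a module over $\cE$ with an algebraic
morphism $\cG\to\cE$ gives a module over $\cG$.

The adjunction $f_!\dashv f^*$ extends to pro-objects by the formulas
\[ [f_!P,m]=[P,f^*m],\qquad [f^*P,n]=[P,f_*n]. \]
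We write $\tot\cM\subset\tot\Pro\cM$ for the cartesian fibrations over $\cE$ with
fibers $\cM(U)\subset\Pro\cM(U)$. A map $(V,n)\to(U,m)$ consists of $f:V\to U$ and
$n\to f^*m$. Both fibrations are also cocartesian and have cocomplete fibers. Their
total categories are therefore cocomplete, with
\begin{equation}\label{eq:colim}
\colim_j\,(U_j,m_j)=\big(U,\ \colim_j u_{j!}m_j\big),
\end{equation}
where $u_j:U_j\to U$ is the colimit cocone in $\cE$. The category $\tot\cM$ is
presentable by \cite[Thm.~1.3]{GHN}. That theorem applies to any cartesian and
cocartesian fibration with presentable base and fibers whose classifying functor
takes $\kappa$-filtered colimits in the base to limits, for some $\kappa$.

\section{The Classification of First Order Thickenings}

We fix a topos $\cE$. In the first two subsections we also fix a module $\cM$.

\subsection{Defects and cocycles}

A \emph{cocone} is a functor on $J^{\triangleright}$ with $J$ small. We denote it by
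$X\bu$, its value at $j\in J$ by $X_j$, and its vertex by $X$. A map of diagrams is
\emph{equifibered} if all its naturality squares are pullbacks.

\begin{definition}
Let $U\bu$ be a colimit cocone in $\cE$, and let $z\bu$ be a lift of it to
$\tot\Pro\cM$. The \emph{defect} of $z\bu$ is
\[ \partial z\bu=\cof\big(\colim_j u_{j!}z_j\to z\big)\ \in\ \Pro\cM(U). \]
\end{definition}

The defect is exact in $z\bu$. By \eqref{eq:colim} it vanishes exactly when $z\bu$ is
a colimit cocone. A map $y\bu\to z\bu$ lying over a map $f\bu:V\bu\to U\bu$ of colimit
cocones induces a map $\partial y\bu\to f^*\partial z\bu$.

\begin{lemma}\label{lem:key}
Let $f\bu:V\bu\to U\bu$ be an equifibered map of colimit cocones. Let
$y\bu\to z\bu$ be a map of cocones in $\tot\cM$ lying over $f\bu$, and suppose that its
restriction to $J$ is equifibered. Then it is equifibered if and only if
$\partial y\bu\to f^*\partial z\bu$ is invertible.
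\end{lemma}

\begin{proof}
Put $k\bu=\fib(y\bu\to f\bu^*z\bu)$, a cocone over $V\bu$. A naturality square of
$y\bu\to z\bu$ lies over a pullback in $\cE$. By stability it is a pullback exactly when
the corresponding arrow of $k\bu$ is cartesian. So the $k_j$ form an object of
$\lim_j\cM(V_j)$, and our map is equifibered exactly when all the maps
$k_j\to v_j^*k$ are invertible. The restriction $\cM(V)\to\lim_j\cM(V_j)$ is an
equivalence, so its left adjoint $\colim_j v_{j!}$ is its inverse. The condition is
thus $\partial k\bu=0$. Finally $\partial(f\bu^*z\bu)=f^*\partial z\bu$, by the
Beck--Chevalley condition and because $f^*$ preserves colimits. Hence
$\partial k\bu$ is the fiber of $\partial y\bu\to f^*\partial z\bu$.
\end{proof}

The sections of $\tot\Pro\cM\to\cE$ form a stable category. A section $T$ has values
$T_U\in\Pro\cM(U)$ and structure maps $T_V\to f^*T_U$, which need not be invertible.

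\begin{definition}\label{def:cocycle}
A \emph{cocycle} is a section $T$ of $\tot\Pro\cM$ satisfying the following
conditions.
\begin{enumerate}
\item[(C1)] For every colimit cocone $U\bu$, the defect $\partial T(U\bu)$ belongs to
$\cM(U)$.
\item[(C2)] For every colimit cocone $U\bu$ and every $f:V\to U$, the map
\[ \partial T(V\times_UU\bu)\to f^*\partial T(U\bu) \]
is invertible.
\item[(C3)] For some regular cardinal $\kappa$, the defect of $T$ vanishes on all
$\kappa$-filtered colimit cocones.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{trivialization} of a section $T$ is a map $T\to D$ whose fiber preserves
colimits, where $D$ is a section of $\tot\cM$ that is accessible and left exact as a
functor $\cE\to\tot\cM$.
\end{definition}

\begin{lemma}\label{lem:coboundary}
A section that has a trivialization is a cocycle.
\end{lemma}

\begin{proof}
The sections $T$ and $D$ have the same defects. For $D$, conditions (C1) and (C3) hold
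by assumption. Condition (C2) follows from Lemma~\ref{lem:key}, since $D$ preserves
pullbacks.
\end{proof}

\subsection{The topos of a cocycle}

\begin{construction}
Let $T$ be any section of $\tot\Pro\cM$. Let $\widehat\cE_T$ be the full subcategory
of the comma category $T\downarrow\tot\Pro\cM$ on the arrows lying over isomorphisms of
$\cE$. Its objects are the triples $(U,m,s)$ with $s:T_U\to m$ in $\Pro\cM(U)$. Let
$\cE_T$ be the full subcategory where $m\in\cM(U)$. There are projections
\[ q:\cE_T\to\cE,\qquad \pi:\cE_T\to\tot\cM . \]
\end{construction}

The functor $q$ is a cartesian fibration with fibers $\cM(U)_{T_U/}$. Base change along
$f:V\to U$ sends $s$ to the composite $T_V\to f^*T_U\to f^*m$. On each fiber $\pi$ is a
linearization. It follows that $\cE_T$ has finite limits, that $q$ preserves them, and
that $\pi$ preserves and reflects them. The terminal objects $iU=(U,0,0)$ of the fibers
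define a fully faithful right adjoint of $q$. In particular $q$ preserves all colimits
that exist.

\begin{lemma}\label{lem:colimits}
Let $U\bu$ be a colimit cocone in $\cE$.
\begin{enumerate}
\item[\emph{(1)}] A cocone $X\bu=(U\bu,m\bu,s\bu)$ in $\cE_T$ is a colimit if and only if
$\partial T(U\bu)\to\partial m\bu$ is invertible. In particular, $i$ preserves the
colimit $U\bu$ if and only if $\partial T(U\bu)=0$.
\item[\emph{(2)}] A diagram $(U_j,m_j,s_j)$ has a colimit in $\cE_T$ if and only if
$\partial T(U\bu)\in\cM(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cartesian fibration $\widehat\cE_T\to\cE$ has cocomplete fibers. It is also
cocartesian: the pushforward of $T_V\to n$ along $f:V\to U$ is
$T_U\to T_U\sqcup_{f_!T_V}f_!n$. So our diagram has a colimit $(U,\hat m,\hat s)$ in
$\widehat\cE_T$, given by the pushout
\[
\begin{tikzcd}
\colim_j u_{j!}T_{U_j}\ar[r]\ar[d] & T_U\ar[d,"\hat s"]\\
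\colim_j u_{j!}m_j\ar[r] & \hat m.
\end{tikzcd}
\]
A cocone $X\bu$ determines a map $\varphi:\hat m\to m$ under $T_U$. Its cofiber is the
cofiber of $\partial T(U\bu)\to\partial m\bu$. If $\varphi$ is invertible, then $X\bu$ is
a colimit in $\widehat\cE_T$, and so in $\cE_T$.

Conversely, if $X\bu$ is a colimit in $\cE_T$, then $\varphi$ induces an isomorphism on
maps into each object of $\cE_T$. For $k\in\cM(U)$, the space of maps
$(U,z,t)\to(U,k,0)$ over $\id_U$ is $[\cof t,k]$. Hence $\cof\hat s\to\cof s$ is an
isomorphism of pro-objects, and $\varphi$ is invertible. This proves (1).

It also shows that the colimit exists exactly when $\hat m\in\cM(U)$. The bottom map of
the square has source in $\cM(U)$ and cofiber $\partial T(U\bu)$, which gives (2).
\end{proof}

\begin{proposition}\label{prop:topos}
The category $\cE_T$ is a topos if and only if $T$ is a cocycle. In that case
$q:\cE_T\to\cE$ is a first order thickening.
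\end{proposition}

\begin{proof}
We use the following criterion \cite[Thm.~6.1.0.6]{HTT}. A presentable category is a
topos if and only if it has \emph{descent}: given a map of cocones $Y\bu\to X\bu$ which
is equifibered over $J$, with $X\bu$ a colimit, $Y\bu$ is a colimit exactly when the map
is equifibered. Suppose first that $T$ is a cocycle.

\emph{Presentability.} The category $\cE_T$ is locally small, and it is cocomplete by
(C1) and Lemma~\ref{lem:colimits}. Choose $\kappa$ as in (C3), large enough that $\cE$ is
$\kappa$-compactly generated. By Lemma~\ref{lem:colimits}(1), $\pi$ preserves
$\kappa$-filtered colimits. For $X=(U,m,s)$, the definition of $\cE_T$ gives
\[ [X,-]=[U,q-]\times_{[(U,T_U),\pi-]}[(U,m),\pi-]. \]
Write $[T_U,-]$ as a small filtered colimit of functors $[m_\alpha,-]$. Then
$[(U,T_U),\pi-]=\colim_\alpha[(U,m_\alpha),\pi-]$. Since $\cE$ and $\tot\cM$ are
presentable, $[X,-]$ preserves $\mu$-filtered colimits for some $\mu$. So every object is
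$\mu$-compact for some $\mu$, and it remains to find a set of objects generating $\cE_T$
under colimits.

Given $X=(U,m,s)$, write $U$ as a $\kappa$-filtered colimit of $\kappa$-compact objects
$U_j$. Let $X\bu$ be the cocone of cartesian lifts, with $m_j=u_j^*m$. Then
$\partial m\bu=0$ because $\cM(U)=\lim_j\cM(U_j)$, and $\partial T(U\bu)=0$ by (C3). So
$X=\colim_jX_j$, and the fibers over $\kappa$-compact objects generate $\cE_T$. Each fiber
is the category of elements of an accessible functor, hence accessible. Its inclusion in
$\cE_T$ preserves filtered colimits by Lemma~\ref{lem:colimits}(1). This provides the set
of generators.

\emph{Descent.} Let $Y\bu\to X\bu$ be as in the criterion. Write
$\pi Y\bu=(V\bu,n\bu)$ and $\pi X\bu=(U\bu,m\bu)$. Under either of the two conditions to be
compared, descent in $\cE$ shows that $f\bu:V\bu\to U\bu$ is an equifibered map of colimit
cocones. We then have a commutative square
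\begin{equation}\label{eq:square}
\begin{tikzcd}
\partial T(V\bu)\ar[r]\ar[d] & \partial n\bu\ar[d]\\
f^*\partial T(U\bu)\ar[r] & f^*\partial m\bu.
\end{tikzcd}
\end{equation}
The bottom map is invertible because $X\bu$ is a colimit, and the left map is invertible by
(C2). By Lemma~\ref{lem:colimits}, the top map is invertible exactly when $Y\bu$ is a
colimit. By Lemma~\ref{lem:key}, the right map is invertible exactly when $Y\bu\to X\bu$ is
equifibered. So the two conditions agree, and $\cE_T$ is a topos.

\emph{First order.} Let $A\to B$ and $C\to D$ be $q$-equivalences. The square formed by
$A\times C$, $A\times D$, $B\times C$ and $B\times D$ is a pullback, and $q$ inverts all its
maps. We may thus regard it as lying over a constant square with value $U$. Its image
under $\pi$ is a pullback in $\cM(U)$, hence a pushout, so it has no defect. Neither does
$T$ on a constant square. By Lemma~\ref{lem:colimits} the square is a pushout in $\cE_T$,
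which says that the pushout product is invertible.

Suppose conversely that $\cE_T$ is a topos. Lemma~\ref{lem:colimits}(2), applied to the
diagram of the $iU_j$, gives (C1). The right adjoint $i$ is accessible, which gives (C3).
Given $U\bu$ and $f:V\to U$, choose a colimit cocone $X\bu$ over $U\bu$ and a map $Y\to X$
over $f$. Then $Y\bu=Y\times_XX\bu$ is a colimit and is equifibered over $X\bu$. So the top,
bottom and right maps in \eqref{eq:square} are invertible, and (C2) follows.
\end{proof}

\subsection{The cocycle of a thickening}

\begin{theorem}\label{thm:main}
For every topos $\cE$, the construction $(\cM,T)\mapsto\cE_T$ is an equivalence from the
groupoid of pairs of a module and a cocycle to the groupoid of first order thickenings of
$\cE$. For a thickening $q:\cF\to\cE$, the category $\cM(U)$ consists of the pointed objects
of $\cF_{/iU}$ whose projection is a $q$-equivalence, and $[T_U,m]$ is the space of sections
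of $\Sigma m\to iU$.
\end{theorem}

In other words, $T_U$ corepresents the principal fibrations over $iU$ with infinitesimal
fiber. We first isolate the construction of the module.

\begin{lemma}\label{lem:module}
Let $\cL$ be the class inverted by an accessible left exact localization $q$ of a topos $\cF$.
For $X\in\cF$, let $\cR(X)$ be the category of pointed objects of $\cF_{/X}$ whose projection
is in $\cL$.
\begin{enumerate}
\item[\emph{(1)}] Each $\cR(X)$ is presentable, and $\cR$ carries colimits to limits. The base
change functors have left and right adjoints, and the left adjoints satisfy the
Beck--Chevalley condition.
\item[\emph{(2)}] If $\cK$ and $\cL$ are as in Lemma~\ref{lem:BM}, then
$g^*:\cR(Y)\to\cR(X)$ is an equivalence for every $g:X\to Y$ in $\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The category $\cR(X)$ is the kernel of the colimit preserving functor induced by $q$ on
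pointed objects over $X$. So it is presentable and closed under colimits. Colimits in $\cF$
are universal, so $g^*$ preserves them and has a right adjoint. The left adjoint is
$g_!Z=Z\sqcup_XY$. This lies in $\cR(Y)$ because its section is a cobase change of that of
$Z$. The Beck--Chevalley condition again follows from the universality of colimits. Finally,
$\cR$ carries colimits to limits by descent in $\cF$, since $\cL$ is closed under base change
and colimits.

(2). For $Z\in\cR(X)$, $W\in\cR(Y)$ and a pointed map $Z\to W$ over $g$, consider
\[
\begin{tikzcd}[row sep=small]
X\ar[r,"g"]\ar[d] & Y\ar[d]\\
Z\ar[r]\ar[d] & W\ar[d]\\
X\ar[r,"g"] & Y.
\end{tikzcd}
\]
The vertical maps are in $\cL$, and the outer square is bicartesian. If $W=g_!Z$, the upper
square is a pushout, hence so is the lower one. It is then a pullback by Lemma~\ref{lem:BM},
so the unit is invertible. If $Z=g^*W$, the lower square is a pullback, hence so is the upper
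one. It is then a pushout, so the counit is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q:\cF\to\cE$ be a first order thickening, inverting the class $\cK$. Let
$\cA(U)\subset\cF_{/iU}$ be the full subcategory of maps in $\cK$. A map $X\to iU$ is in $\cK$
exactly when its adjoint $qX\to U$ is invertible. So $q$ is equivalent to the cartesian
fibration classified by $U\mapsto\cA(U)$, with base change given by pullback. The subcategory
$\cA(U)$ is closed under finite limits and pushouts, and all its maps are in $\cK$. It is
therefore affine, by Lemma~\ref{lem:BM} with $\cL=\cK$.

Put $\cM(U)=\cA(U)_*=\cR(iU)$. These categories are stable, and $i$ preserves pullbacks, so
Lemma~\ref{lem:module}(1) gives the first two axioms of a module. If $U\bu$ is a colimit cocone,
then $\colim_j iU_j\to iU$ is in $\cK$. Lemma~\ref{lem:module} gives the third axiom:
\[ \cM(U)=\cR(iU)\simeq\cR(\colim_j iU_j)\simeq\lim_j\cM(U_j). \]

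By Lemma~\ref{lem:affine}(2), a functor from $\cE\op$ to affine categories is the same as a
functor to linearizations. In our case it is $U\mapsto(\cA(U)\to\cM(U))$. The linearization at
$U$ is classified by the space of sections of $\Sigma m\to iU$, which is an accessible functor
of $m$.

The linearizations of presentable stable categories that are classified by accessible functors
form a cocartesian fibration over presentable stable categories and colimit preserving
functors. Its fiber over $\cM$ is $\Pro(\cM)\op$, through $P\mapsto\cM_{P/}$, and transport is
left Kan extension. Along $f^*$ this Kan extension is precomposition with $f_*$, which is how we
defined $f^*$ on pro-objects. Hence the lifts of a module $\cM$ to such linearizations are the
same as the sections $T$ of $\tot\Pro\cM$, and the cartesian fibration corresponding to $T$ is
$\cE_T$.

This shows that $(\cM,T)\mapsto\cE_T$ is fully faithful as a functor to the groupoid of
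categories over $\cE$, and that its image contains every first order thickening. By
Proposition~\ref{prop:topos}, $\cE_T$ is such a thickening exactly when $T$ is a cocycle.
\end{proof}

\subsection{Obstruction theory}

For an algebraic morphism $g:\cG\to\cE$, we regard $Tg$ as a section for the module $\cM g$ over
$\cG$.

\begin{theorem}\label{thm:obstruction}
Let $T$ be a cocycle and $g:\cG\to\cE$ an algebraic morphism. The category of algebraic morphisms
$\cG\to\cE_T$ lifting $g$ is equivalent to the category of trivializations of $Tg$. In
particular, the splittings of $\cE_T$ are the trivializations of $T$.
\end{theorem}

\begin{proof}
By the construction of $\cE_T$, a functor $\cG\to\cE_T$ over $g$ is a section $D$ of $\tot\cM g$
together with a map $Tg\to D$. Since $\pi$ preserves and reflects finite limits, the functor is
left exact exactly when $D$ is. By Lemma~\ref{lem:colimits}(1), it preserves colimits exactly when
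$Tg\to D$ induces an isomorphism on all defects, that is, when its fiber preserves colimits. In
that case $D$ is accessible by (C3).
\end{proof}

Every topos is a left exact localization of the presheaves on a small category with finite
limits. Such a presentation gives another description of the cocycles.

\begin{cor}
Let $g:\cG\to\cE$ be a left exact localization, where $\cG$ is the topos of presheaves on a small
category $\cC$ with finite limits. A section $T$ is a cocycle if and only if $Tg$ has a
trivialization.
\end{cor}

\begin{proof}
Let $T$ be a cocycle. The restriction of $ig$ to $\cC$ is left exact, so it extends to an
algebraic morphism $\cG\to\cE_T$ \cite[Prop.~6.1.5.2]{HTT}. This lifts $g$, and
Theorem~\ref{thm:obstruction} applies.

Conversely, suppose that $Tg$ has a trivialization. Then it is a cocycle by
Lemma~\ref{lem:coboundary}. Let $r$ be the right adjoint of $g$. A colimit cocone $U\bu$ in $\cE$
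is the image of the colimit cocone with vertex $W=\colim_jrU_j$. A map $V\to U$ is the image of
$W\times_{rU}rV\to W$. So (C1)--(C3) pass from $Tg$ to $T$.
\end{proof}

\begin{example}
The cocycles of the Goodwillie tower are not trivial. Let $\cF_n$ be the topos of $n$-excisive
functors $\Fin_*\to\cS$, and let $I$ be the forgetful functor, a pointed object. Suppose that
$n\geq1$ and that $s$ splits $\cF_{n+1}\to\cF_n$. Put $X=s(P_nI)$.

By \cite[Thm.~3.3.4]{GC}, the $(n+1)$-st smash power of $P_nI$ in $\cF_n$ is terminal. So
$X^{\wedge(n+1)}=1$. By the same theorem, the smash product of a $P_n$-equivalence with a reduced
functor is invertible in $\cF_{n+1}$. We apply this to $X\to P_nI\leftarrow P_{n+1}I$, one factor
at a time, and get $P_{n+1}(I^{\wedge(n+1)})=1$. This is impossible, because the map from
$I^{\wedge(n+1)}$ to the $(n+1)$-excisive functor $\Omega^\infty\Sigma^\infty I^{\wedge(n+1)}$ is
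not constant at $S^0$.
\end{example}

\section{Computations}

\subsection{Localic topoi}

Recall that $\cE$ is \emph{$n$-localic} if, for every topos $\cF$, the geometric morphisms
$\cF\to\cE$ are equivalent to those between the categories of $(n-1)$-truncated objects
\cite[Def.~6.4.5.8]{HTT}. Examples are the sheaves on a topological space and the \'etale topos of a
scheme.

\begin{theorem}\label{thm:localic}
Let $\cE$ be $n$-localic for some finite $n$. Its first order thickenings are classified by the
following data: a module $\cM$, an accessible left exact section $D$ of $\tot\cM$, a colimit
preserving section $C$ of $\tot\Pro\cM$, and a map $\theta:D\to C$. The corresponding cocycle is
$\fib\theta$.
\end{theorem}

\begin{proof}
Let $q:\cF\to\cE$ be a thickening. By Lemma~\ref{lem:connected}, composition with $q$ is an
equivalence from algebraic morphisms $\cE\to\cF$ to algebraic morphisms $\cE\to\cE$. So the space of
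splittings is contractible. By Theorem~\ref{thm:obstruction}, every cocycle has a contractible space
of trivializations. By Lemma~\ref{lem:coboundary}, a cocycle is therefore the same as a fiber sequence
$T\to D\to C$ with $D$ and $C$ as stated. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{The topos of spaces}

\begin{construction}
Let $\cM$ be a presentable stable category, $P\in\Pro(\cM)$, and $\Phi:\cS_*\to\cM$ an accessible left
exact functor. Let $\cS(\cM,P,\Phi)$ be the category whose objects consist of a space $U$, a functor
$m:U\to\cM$, and maps
\[ P\oplus\Phi(U,u)\to m(u), \]
natural in $u\in U$. A morphism is a map of spaces $f$ and a map $m\to f^*m'$ compatible with this
structure.
\end{construction}

\begin{theorem}\label{thm:point}
The category $\cS(\cM,P,\Phi)$ is a first order thickening of $\cS$. This construction gives
equivalences of groupoids
\begin{enumerate}
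\item[\emph{(1)}] between the triples with $\Phi$ finitary and the finitary first order thickenings
of $\cS$;
\item[\emph{(2)}] between the triples with $P=0$ and the first order thickenings of $\cS$ in which
every $\infty$-connected object has a global section.
\end{enumerate}
The object $\Phi(U,u)$ is the fiber at $u$ of the map from the constant sheaf on $U$ to its
hypercompletion.
\end{theorem}

\begin{proof}
We describe the data $(D,C,\theta)$ of Theorem~\ref{thm:localic} for the module $U\mapsto\cM^U$.

\emph{The section $D$.} Since $\cS_*\to\cS$ is the universal left fibration, the sections $D$ of
$\tot\cM$ correspond to the functors $\Phi:\cS_*\to\cM$, by $D_U(u)=\Phi(U,u)$. Finite limits in
$\tot\cM$ are computed on the bases and on the stalks. So $D$ is left exact exactly when $\Phi$ is.

Stalks also commute with filtered colimits along diagrams of pointed spaces. Indeed, $\tot\cM$ is the
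topos attached to the zero cocycle, for which $i$ preserves colimits. The stalk $m(u)$ is the pullback of
$(U,m)\to iU$ along $u$, and filtered colimits in a topos commute with pullbacks. Moreover, every point of
a filtered colimit of spaces comes from some stage. Hence $D$ preserves $\kappa$-filtered colimits exactly
when $\Phi$ does.

\emph{The section $C$.} The category $\cS$ is freely generated by $1$ under colimits. So the colimit
preserving sections correspond to the objects $P\in\Pro(\cM)$, by
\[ C^P_U=\colim_{u\in U}u_!P,\qquad [C^P_U,m]=\lim_{u\in U}\,[P,m(u)]. \]
We write $C=C^{\Sigma P}$, so that $T_1=P$. For $\theta=0$ we have $T=C^P\oplus D$, and the resulting
thickening is $\cS(\cM,P,\Phi)$.

(1). The thickening is finitary exactly when $T$ has no defect on filtered colimits. This means that $D$,
or equivalently $\Phi$, is finitary. We must show that the space of maps $\theta:D\to C$ is then
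contractible. Both $D$ and $\id_\cS$ are left Kan extended from finite spaces. So we may compute this space
after restricting to $\Fin$. For finite $U$ we have $\lim_u[P,m(u)]=[P,\lim_um(u)]$, which says that the
arrow $C_U\to C_1$ is cartesian. A map of sections over $\Fin$ with target $C$ is therefore determined by
its component at $1$. The space in question is thus $[D_1,C_1]$, and $D_1=0$.

(2). By Lemma~\ref{lem:connected}, the $\infty$-connected objects form the fiber $\cM_{P/}$ over $1$. An
object $s:P\to m$ has a global section exactly when $s$ is null. This holds for all $s$ exactly when
$P=0$. In that case $C=0$, and $\theta$ is unique.

Finally, the constant sheaf functor is the unique splitting. It sends $U$ to $(U,D_U,T_U\to D_U)$, and
the hypercompletion of this object is $iU$. The fiber at $u$ is the pointed $\infty$-connected object
$D_U(u)=\Phi(U,u)$.
\end{proof}

\begin{example}
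In the following examples constant sheaves are hypercomplete, so $\Phi=0$.
\begin{enumerate}
\item The topos $\cS(\cM,0,0)$ is the topos of parametrized objects of $\cM$. For $\cM=\Sp$ it is the
topos of excisive functors on $\Fin_*$.
\item For excisive functors on $\Fin$, a spectrum $m$ corresponds to the functor
$X\mapsto\Omega^\infty\fib(X_+\otimes m\to m)$. Global sections are the value at $\emptyset$. So
$[P,m]=\Omega^\infty m$, and the topos is $\cS(\Sp,\mathbb S,0)$.
\item For polynomial functors of degree at most one in orthogonal calculus, $\cM$ is the category of
spectra with $O(1)$-action \cite{Weiss}. Global sections are the value at the zero vector space, so
$[P,m]=\Omega^\infty\Sigma m_{hO(1)}$. This functor does not preserve infinite products. Hence $P$ is not
an object of $\cM$, and pro-objects cannot be avoided.
\end{enumerate}
\end{example}

\subsection{Chromatic deformations}

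Fix a prime and a height $n\geq1$. A presentable stable category is \emph{rational}, respectively
\emph{$T(n)$-local}, if all its mapping spectra are. Let $\Phi_n:\cS_*\to\Sp_{T(n)}$ be the
Bousfield--Kuhn functor.

\begin{theorem}\label{thm:chromatic}
Among the finitary first order thickenings of $\cS$:
\begin{enumerate}
\item[\emph{(1)}] those with rational module are classified by the pairs $(\cM,P)$, and they are the
topoi $\cS(\cM,P,0)$;
\item[\emph{(2)}] those with $T(n)$-local module are classified by the triples $(\cM,P,e)$ with
$e\in\cM$, and they are the topoi $\cS(\cM,P,\Phi_n\otimes e)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:point}(1) with Theorem~\ref{thm:BK}.
\end{proof}

\begin{example}
The topos $\cS(\Sp_{T(n)},0,\Phi_n)$ has the same hypercompletion and the same category of
$\infty$-connected objects as the topos of parametrized $T(n)$-local spectra. In it, the constant sheaf on
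$U$ is hypercomplete exactly when the $v_n$-periodic homotopy groups of $U$ vanish at every base point.
This fails for $U=\Omega^\infty\mathbb S$, so the two topoi are not equivalent.
\end{example}

The same computation describes all the layers of a constant sheaf, in any finitary tower on any topos.

\begin{cor}
Let $\cF_k$ be a tower as in Theorem~\ref{thm:powers}. Suppose that $\cF_k\to\cF_{k-1}$ is finitary, and let
$\cM$ be its module. For a pointed space $X$, let $D_kX\in\cM(1)$ be the fiber of the map from the constant
sheaf on $X$ in $\cF_k$ to its reflection in $\cF_{k-1}$. Then $D_kX$ is rationally trivial, and naturally in
$X$
\[ L_{T(n)}D_kX\simeq\Phi_n(X)\otimes L_{T(n)}D_k(\Omega^\infty\mathbb S). \]
\end{cor}

\begin{proof}
The functor $D_k$ is left exact and finitary. So are its composites with the localizations of $\cM(1)$ onto
its rational and $T(n)$-local objects. Apply Theorem~\ref{thm:BK}.
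\end{proof}

\subsection{Nilpotent loci}

Following Joyal (see \cite{Hoy}), a pointed category $\cN$ is a \emph{locus} if the category $\Fam(\cN)$ of
pairs $(U,a:U\to\cN)$, with $U$ a space, is a topos. We identify $\cN$ with the fiber of $\Fam(\cN)\to\cS$
over $1$. It is closed under finite limits and weakly contractible colimits. We call $\cN$ \emph{nilpotent} if
$\Fam(\cN)\to\cS$ is a thickening of finite order.

\begin{definition}
Let $\cN$ be a locus and $\cM$ a presentable stable category. A \emph{cocycle on $\cN$} is a functor
$Q:\cN\to\Pro(\cM)$ with $Q(0)=0$ which satisfies (C1)--(C3) for weakly contractible diagrams and maps in
$\cN$. Here the defect is the cofiber of $\colim_jQ(a_j)\to Q(\colim_ja_j)$. We write $\cN_Q$ for the category
of triples $(a,m,Q(a)\to m)$ with $a\in\cN$ and $m\in\cM$.
\end{definition}

\begin{lemma}\label{lem:families}
Regard $\cM$ as a module over $\Fam(\cN)$ by $(U,a)\mapsto\cM^U$. Restriction to $\cN$ identifies the cocycles
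$T$ that vanish on all objects $(U,0)$ with the cocycles $Q$ on $\cN$. Moreover
$\Fam(\cN)_T=\Fam(\cN_Q)$.
\end{lemma}

\begin{proof}
Let $T$ be such a cocycle, with restriction $Q$. Apply (C2) to the colimit $(U,0)=\colim_U1$ and the map
$(U,a)\to(U,0)$. This gives
\begin{equation}\label{eq:Kan}
T_{(U,a)}=\colim_{u\in U}u_!\,Q(a(u)).
\end{equation}
The functor $U\to\cN_{/(U,a)}$ sending $u$ to $a(u)$ is right adjoint to the projection, hence cofinal. So
\eqref{eq:Kan} says that $T$ is the left Kan extension of $Q$. Restriction therefore identifies the sections
satisfying \eqref{eq:Kan} with the functors $\cN\to\Pro(\cM)$. It clearly takes cocycles vanishing on the
$(U,0)$ to cocycles on $\cN$.

Conversely, let $Q$ be a cocycle on $\cN$, and define $T$ by \eqref{eq:Kan}. Let $(U\bu,a\bu)$ be a colimit
cocone indexed by $J$. For $u\in U$, let $J_u$ be the category of pairs $(j,w)$ with $w$ in the fiber of $U_j$
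over $u$. Colimits are universal, so $J_u$ is weakly contractible and $a(u)=\colim_{J_u}a_j(w)$. Let
$d(u)\in\cM$ be the defect of $Q$ on this colimit. Interchanging colimits gives
\[ \partial T(U\bu,a\bu)=\colim_{u\in U}u_!\,d(u), \]
which is the object $u\mapsto d(u)$ of $\cM^U$. This proves (C1). After base change along
$f:(V,b)\to(U,a)$, the diagram at $v$ is the base change of the diagram at $f(v)$ along $b(v)\to a(f(v))$. So
(C2) holds stalkwise.

If $J$ is $\kappa$-filtered, then so is $J_u$. Indeed, a $\kappa$-small diagram in $J_u$ maps to a diagram in
the fiber over a single index $j$. That diagram becomes constant at a later index, because the colimit of the
fibers is contractible. This proves (C3). The last assertion follows from
$[T_{(U,a)},m]=\lim_u[Q(a(u)),m(u)]$.
\end{proof}

\begin{theorem}\label{thm:loci}
The nilpotent loci are exactly the categories obtained from the zero category by finitely many steps
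$\cN\mapsto\cN_Q$. Their topoi of families are exactly the thickenings of $\cS$ of finite order in which
constant sheaves are hypercomplete and $\infty$-connected objects have global sections.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:families} and Proposition~\ref{prop:topos}, $\Fam(\cN_Q)$ is a first order thickening of
$\Fam(\cN)$. If the latter has order $n$ over $\cS$, then the former has order $2n+1$. So each step produces a
nilpotent locus. For any nilpotent locus, the constant sheaves are the objects $(U,0)=iU$, and the
$\infty$-connected objects form the pointed category $\cN$. So the two stated properties hold.

Now let $\cF$ be a thickening of order $n$ with these properties. We show by induction on $n$ that it arises from
such steps. For $n=0$ we have $\cF=\cS$. For $n\geq1$, both properties pass to the full subcategory $\cF_{n-1}$
of Theorem~\ref{thm:powers}. So $\cF_{n-1}=\Fam(\cN)$ with $\cN$ of the required form.

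Let $T$ be the cocycle of $\cF\to\cF_{n-1}$. By Lemma~\ref{lem:module}(2) with $\cL=\cK^n$, its module inverts the
maps $(U,a)\to(U,0)$. It is therefore of the form $(U,a)\mapsto\cM^U$. As in the proof of
Theorem~\ref{thm:point}(2), the existence of global sections gives $T_1=0$. Then $T_{(U,0)}$ is the defect of $T$
on $(U,0)=\colim_U1$. The inclusion $\cF_{n-1}\to\cF$ preserves this colimit, because constant sheaves in $\cF$ are
hypercomplete. So $T_{(U,0)}=0$, and $\cF=\Fam(\cN_Q)$ by Lemma~\ref{lem:families}.
\end{proof}

The first step produces the presentable stable categories. At the second step we meet the quadratic functors
that underlie hermitian $K$-theory \cite{Herm}. For a reduced functor $Q$ between stable categories, let $B$ be its
cross effect, so that $Q(a\oplus b)=Q(a)\oplus Q(b)\oplus B(a,b)$.

\begin{theorem}\label{thm:quadratic}
Let $\cN$ and $\cM$ be presentable and stable. Let $Q:\cN\to\Pro(\cM)$ be reduced and preserve $\kappa$-filtered
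colimits for some $\kappa$. Then $Q$ is a cocycle on $\cN$ if and only if:
\begin{enumerate}
\item[\emph{(a)}] $Q$ is $2$-excisive;
\item[\emph{(b)}] $B$ takes values in $\cM$ and is finitary in each variable;
\item[\emph{(c)}] the defect of $Q$ on every filtered colimit belongs to $\cM$.
\end{enumerate}
In particular, every reduced finitary $2$-excisive functor $\cN\to\cM$ is a cocycle.
\end{theorem}

\begin{proof}
A functor $H$ between cocomplete categories preserves weakly contractible colimits exactly when it preserves
pushouts and filtered colimits. One sees this by lifting $H$ to the category of objects under the image of the
initial object.

Condition (C2) says that for each $f:b\to a$ the functor
\[ H_f:\cN_{/a}\to\Pro(\cM),\qquad H_f(x)=\fib\big(Q(b\times_ax)\to Q(x)\big) \]
preserves weakly contractible colimits. In a stable category, the strongly cocartesian $3$-cubes are exactly the
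base changes of pushout squares. So all the $H_f$ preserve pushouts exactly when (a) holds.

Assume (a). Then $x\mapsto\fib(H_f(x)\to H_f(a))$ is a left exact functor on the affine category $\cN_{/a}$. By
Lemma~\ref{lem:affine}(3) it factors through the linearization $x\mapsto\fib(x\to a)$. Evaluating on the objects
$a\oplus z$ gives
\begin{equation}\label{eq:cross}
\fib\big(H_f(x)\to H_f(a)\big)\simeq B\big(\fib f,\ \fib(x\to a)\big).
\end{equation}
So all the $H_f$ are finitary exactly when $B$ is finitary in each variable.

It remains to treat (C1). The inclusion $\cM\subset\Pro(\cM)$ preserves colimits, so it has a right adjoint. The
cofiber of the counit defines a localization $L$ of $\Pro(\cM)$ with kernel $\cM$. Condition (C1) says that $LQ$,
as a functor to the local objects, preserves weakly contractible colimits. For filtered colimits this is (c). If $LQ$
preserves pushouts, then $LB=0$. If $LB=0$, then \eqref{eq:cross} shows that $LQ$ preserves pullbacks, hence
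pushouts. So for pushouts the condition is that $B$ takes values in $\cM$.
\end{proof}

\appendix
\section{Left exact functors on pointed spaces}\label{app}

For a presentable stable category $\cM$, let $\Lex^\omega(\cS_*,\cM)$ be the category of finitary left exact
functors. It is stable and closed under pointwise colimits. Here we compute it in the two cases needed above.

Let $V$ be a finite pointed complex of type $n\geq1$ with a $v_n$-self map $v:\Sigma^dV\to V$. Write $DV$ for the
dual of its suspension spectrum, and $X^V$ for the pointed mapping space. We use the following facts
\cite[Thm.~1.1 and \S3]{Kuhn}. There is a finitary left exact functor $\Phi_v:\cS_*\to\Sp$, and there are natural
isomorphisms
\[ \Omega^\infty\Phi_v(X)\simeq\colim_kX^{\Sigma^{kd}V},\qquad
   DV\otimes\Phi_n\simeq\Phi_v,\qquad \Phi_n\Omega^\infty\simeq L_{T(n)}. \]
Tensoring with a finite spectrum of type $n$ is conservative on $\Sp_{T(n)}$. It follows that
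$\Phi_n:\cS_*\to\Sp_{T(n)}$ is finitary and left exact.

\begin{apptheorem}\label{thm:BK}
\begin{enumerate}
\item[\emph{(1)}] If $\cM$ is rational, then $\Lex^\omega(\cS_*,\cM)=0$.
\item[\emph{(2)}] If $\cM$ is $T(n)$-local, then $\sigma(e)=\Phi_n\otimes e$ defines an equivalence
$\sigma:\cM\to\Lex^\omega(\cS_*,\cM)$. Its inverse is $\rho(\Phi)=\Phi(\Omega^\infty\mathbb S)$.
\end{enumerate}
\end{apptheorem}

\begin{proof}
Let $\Phi$ be finitary and left exact. Then $\Phi\Omega^\infty:\Sp\to\cM$ is exact and finitary, so it preserves all
colimits. Also, $\Phi$ preserves cotensors by finite pointed complexes $K$. Thus, naturally in all variables,
\begin{equation}\label{eq:two}
\Phi(\Omega^\infty Y)\simeq Y\otimes\rho(\Phi),\qquad \Phi(X^K)\simeq DK\otimes\Phi(X).
\end{equation}

(1). Since $\Phi$ commutes with $\Omega$, it depends only on the base point component of a space. So
$\rho(\Phi)=H\mathbb Q\otimes\rho(\Phi)=\Phi(\Omega^\infty H\mathbb Q)=0$, and $\Phi$ vanishes on infinite loop spaces.
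Let $Z$ be the telescope of the self maps of $\Omega^2X$ induced by suspensions $S^2\to S^2$ of degrees $2,3,4,\dots$.
By \eqref{eq:two}, $\Phi(Z)\simeq\Omega^2\Phi(X)$. The base point component of $Z$ is a rational $H$-space, hence a
product of Eilenberg--Mac\,Lane spaces. It is thus an infinite loop space, and $\Phi(X)=0$.

(2). Tensoring an object of $\cM$ with a $T(n)$-acyclic spectrum gives zero. So $\sigma$ is well defined and preserves
colimits, and $\rho\sigma\simeq\id$. The cofiber of $v$ is $T(n)$-acyclic. By \eqref{eq:two}, $\Phi$ therefore inverts
the maps in the telescope defining $\Omega^\infty\Phi_v(X)$. We obtain isomorphisms, natural in $\Phi$ and $X$,
\begin{equation}\label{eq:telescope}
DV\otimes\Phi(X)\simeq\Phi(X^V)\simeq\Phi(\Omega^\infty\Phi_vX)\simeq\Phi_v(X)\otimes\rho(\Phi)
\simeq DV\otimes(\sigma\rho\Phi)(X).
\end{equation}

We show that $\sigma$ is fully faithful. Let $W$ be the spectrum of maps $\sigma e\to\sigma e'$, which is $T(n)$-local.
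The map that $\rho$ induces from $W$ to the spectrum of maps $e\to e'$ has a section induced by $\sigma$. So its fiber
$N$ is a summand of $W$. Let $R$ be the endomorphism ring spectrum of $DV$. The functor $DV\otimes-$ acts on $W$ by the
unit map $W\to R\otimes W$. By \eqref{eq:telescope} this functor factors through $\rho$. Hence the unit map
$N\to R\otimes N$ is null. After tensoring with $R$ it is also split injective, so $R\otimes N=0$. Since $R$ is finite
of type $n$ and $N$ is $T(n)$-local, $N=0$.

The essential image of $\sigma$ is therefore a stable subcategory closed under colimits. Given $\Phi$, the spectra $Y$
for which $Y\otimes\Phi$ lies in this image form a localizing subcategory of $\Sp$. It contains the $T(n)$-acyclic
spectra, and it contains $DV$ by \eqref{eq:telescope}. These generate $\Sp$, because $L_{T(n)}DV$ generates
$\Sp_{T(n)}$. So it contains $\mathbb S$, and $\Phi$ is in the image of $\sigma$.
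\end{proof}

\end{document}
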